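\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand\Setx[1]{\left\{{#1}\right\}}
\newcommand\GG{\mathcal G}

\begin{document}
\title{\textbf{Critical Graphs with Few Vertex-Critical Subgraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In 1984, T.~Gallai asked whether every $k$-critical graph on $n$ vertices has
  at least $n$ distinct $(k-1)$-critical subgraphs (Problem~5.9 in the book of
  Jensen and Toft). We show that the vertex-critical form of this question has
  a negative answer for every $k\geq 25$.

  More precisely, we construct arbitrarily large $k$-critical graphs with only
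  $n^{O(1/k)}$ induced $(k-1)$-vertex-critical subgraphs. If $k$ may grow with
  $n$, the number drops to $O(\log n)$. These estimates match the known lower
  bounds up to an absolute constant, in the exponent and as a factor
  respectively. The examples come from the construction by which Gallai turned
  Sperner's lemma into a statement about chromatic numbers, with a minimally
  unsatisfiable formula in place of the triangulation. The original question,
  in which subgraphs need not be induced, remains open for $k\geq5$.
\end{abstract}

\section{Introduction}

Deleting an independent set from a graph lowers its chromatic number by at most
one. A $k$-critical graph therefore contains many subgraphs of chromatic number
$k-1$, and one would like to know how many of them are minimal. (The
definitions are recalled in Section~\ref{sec:terminology}.) Gallai posed the
following question in 1984; see~\cite[Problem~5.9]{JT95} and~\cite{Sti87}.

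\begin{problem}\label{prob:gallai}
  Does every $k$-critical graph on $n$ vertices contain at least $n$ distinct
  $(k-1)$-critical subgraphs?
\end{problem}

Stiebitz~\cite{Sti87} found $\log_2 n$ such subgraphs, Abbott and
Zhou~\cite{AZ95} found $\Omega(n^{1/(k-1)})$, and Ma and Yang~\cite{MY21}
raised the bound to $\Omega(n^{1/(k-2)})$. The case $k=4$, which amounts to
counting odd cycles, was answered affirmatively by Hare~\cite{Har19} and
sharpened in~\cite{MY21}.

The general lower bounds hold for a smaller quantity. For a $k$-chromatic graph
$G$, let $\nu(G)$ be the number of sets $S\subseteq V(G)$ such that $G[S]$ is
$(k-1)$-vertex-critical. Each of these sets is the vertex set of a
$(k-1)$-critical subgraph. Thus an affirmative answer to the next question
would settle Problem~\ref{prob:gallai}.

\begin{problem}\label{prob:vertex}
  Does every $k$-critical graph $G$ on $n$ vertices satisfy $\nu(G)\geq n$?
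\end{problem}

The bound $n$ is natural in this setting, since it is attained by complete
graphs and by the join of a complete graph with any odd cycle. The following
proposition is the bound of Abbott and Zhou, stated for $\nu$. (The proof of
the refinement in~\cite[Theorem~1.2]{MY21} also applies to $\nu$.)

\begin{proposition}\label{prop:lower}
  If $k\geq3$ and $G$ is a $k$-vertex-critical graph on $n$ vertices, then
  $\binom{\nu(G)}{k-1}\geq n$. In particular, $\nu(G)\geq n^{1/(k-1)}$ and
  $\nu(G)\geq\log_2 n$.
\end{proposition}

\begin{proof}
  Fix a vertex $v$, and let $A_1,\ldots,A_{k-1}$ be the classes of a
  $(k-1)$-colouring of $G-v$. The graph $G-A_i$ is not $(k-2)$-colourable, so
  it has a $(k-1)$-vertex-critical induced subgraph $G[S_i]$. The set $S_i$
  contains $v$ and meets every $A_j$ with $j\neq i$, for otherwise it would be
  covered by $k-2$ independent sets. Hence $S_1,\ldots,S_{k-1}$ are distinct.
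  Their intersection is $\Setx v$, so different vertices give different
  families.
\end{proof}

Our main result, proved in Section~\ref{sec:main}, says that the exponent in
Proposition~\ref{prop:lower} has the correct order of magnitude. In particular,
the answer to Problem~\ref{prob:vertex} is negative for every $k\geq25$.

\begin{theorem}\label{thm:main}
  Let $k\geq25$ and $r=\lfloor (k-1)/12\rfloor$. There are infinitely many
  $k$-critical graphs $G$ such that
  \[
    \nu(G)\leq 4k\,n^{(\log_2 3)/r},\qquad\text{where } n=|V(G)|.
  \]
  The exponent $(\log_2 3)/r$ is less than both $0.8$ and $29/k$.
\end{theorem}

Without a restriction on $k$, even the logarithmic bound is tight up to a
constant factor.

\begin{theorem}\label{thm:log}
  For every $r\geq2$, there is a $(4r+1)$-critical graph $G$ on $2^r+8r$
  vertices with $\nu(G)\leq 16r+1$.
\end{theorem}

For instance, $r=6$ gives a $25$-critical graph on $112$ vertices with
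$\nu(G)\leq97$.

An induced $(k-1)$-critical subgraph is $(k-1)$-vertex-critical, so both
theorems also bound the number of induced $(k-1)$-critical subgraphs. They do
not settle Problem~\ref{prob:gallai} itself: the graphs of
Theorem~\ref{thm:main} have exponentially many non-induced ones
(Observation~\ref{obs:many}). What they show about that problem is that any
lower bound beyond $n^{O(1/k)}$ has to come from non-induced subgraphs.

\section{Terminology and preliminary results}
\label{sec:terminology}

All graphs are finite and simple. A graph of chromatic number $k$ is
\emph{$k$-critical} if all its proper subgraphs are $(k-1)$-colourable, and
\emph{$k$-vertex-critical} if this holds for all its proper induced subgraphs.
An \emph{obstruction} of a $k$-chromatic graph $G$ is an inclusion-minimal set
$S\subseteq V(G)$ such that $G[S]$ is not $(k-2)$-colourable. Thus $\nu(G)$ is
the number of obstructions of $G$.

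Our variables take the values $0$ (false) and $1$ (true). The \emph{literal}
$[x=e]$ is true when $x$ has value $e$; we also write $x$ for $[x=1]$ and
$\neg x$ for $[x=0]$. A \emph{clause} is a disjunction of literals, and the
empty clause is false. An implication $\ell_1\wedge\cdots\wedge\ell_h
\Rightarrow\ell$ between literals is regarded as a clause in the usual way. A
\emph{formula} is a finite indexed family of clauses, so the same clause may
occur in it several times. A formula is \emph{minimally unsatisfiable} if it is
unsatisfiable and all its proper subfamilies are satisfiable. We write $\mu(F)$
for the number of minimally unsatisfiable subfamilies of $F$.

A formula $F$ is \emph{$m$-typed} if each variable $x$ is given a \emph{type}
$\tau(x)\in\Setx{1,\ldots,m}$, each clause has at least two literals, and the
literals of each clause involve variables of pairwise distinct types. For a
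type $t$, the formula $F^t$ is obtained from $F$ by erasing all literals of
type $t$. Clauses that become equal remain distinct members of $F^t$.

For comparison with Theorem~\ref{thm:main}, we note that the bound $n$ does
hold for subgraphs of chromatic number up to about $k/2$. The argument is the
one used by Seymour~\cite{Sey74} to count the edges of a minimal
non-$2$-colourable hypergraph.

\begin{proposition}\label{prop:half}
  If $2\leq j\leq (k+1)/2$, then every $k$-vertex-critical graph $G$ on $n$
  vertices has at least $n$ induced $j$-vertex-critical subgraphs.
\end{proposition}

\begin{proof}
  Suppose there are fewer. Then some non-zero function $f\colon V(G)\to\mathbb
  R$ sums to zero on each of them. Let $P$ and $M$ be the sets where $f$ is
  positive and negative, respectively. As $G-(P\cup M)$ is $(k-1)$-colourable,
  its vertices can be partitioned into sets $A,B,C$ that are colourable with
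  $j-1$, $j-1$ and $k-2j+1$ colours, respectively. An induced
  $j$-vertex-critical subgraph meets $P$ if and only if it meets $M$, so
  neither $A\cup P$ nor $B\cup M$ contains one. Both sets are therefore
  $(j-1)$-colourable, and $G$ is $(k-1)$-colourable, a contradiction.
\end{proof}

\section{Relation to satisfiability}
\label{sec:sat}

Gallai associated with each triangulation $K$ of the $d$-simplex a graph $G_K$
with three kinds of vertices: the vertices of $K$, the facets of $K$, and a
clique that enforces the boundary conditions of Sperner's lemma. The lemma says
that $G_K$ is not $(d+1)$-colourable; see~\cite[Problem~9.14]{JT95}. Kaiser,
Stehl\'{\i}k and \v{S}krekovski~\cite{KSS} showed that $G_K$ need not be
critical when $d\geq3$. We keep the three kinds of vertices, but let variables
and clauses play the roles of vertices and facets. This is a version of the
standard encoding of satisfiability by list colouring.

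Let $F$ be an $m$-typed formula and let $k\geq 2m+1$. Fix a set $\Gamma$ of
$k-1$ colours that includes all pairs $(t,e)$ with $1\leq t\leq m$ and
$e\in\Setx{0,1}$. We say that the colour $(t,e)$ has type $t$. The graph $G_F$
has the following vertices, those of the first two kinds being equipped with
lists of colours.
\begin{itemize}
\item[(V1)] A vertex $u_x$ for each variable $x$ occurring in $F$, with the
  list $L(u_x)=\Setx{(\tau(x),0),(\tau(x),1)}$.
\item[(V2)] A vertex $v_C$ for each clause $C$ of $F$, with the list $L(v_C)$
  consisting of the colours $(\tau(x),1-e)$ for the literals $[x=e]$ of $C$.
\item[(V3)] A vertex $w_c$ for each $c\in\Gamma$.
\end{itemize}
Its edges are the following.
\begin{itemize}
\item[(E1)] $u_xv_C$, whenever $x$ occurs in $C$.
\item[(E2)] $zw_c$, whenever $z$ is of kind (V1) or (V2) and $c\notin L(z)$.
\item[(E3)] $w_cw_{c'}$, for all distinct $c,c'\in\Gamma$.
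\end{itemize}
Both (V1) and (V2) are independent sets. In all the colourings below, a vertex
$w_c$ has colour $c$ unless we say otherwise.

\begin{observation}\label{obs:spare}
  For distinct $c,c'\in\Gamma$, the graph $G_F-w_c-w_{c'}$ is
  $(k-2)$-colourable.
\end{observation}

\begin{proof}
  If $c$ and $c'$ are the two colours of one type, then no list $L(v_C)$ is
  contained in $\Setx{c,c'}$, because it has colours of at least two types.
  Otherwise, no list $L(u_x)$ is contained in $\Setx{c,c'}$. Hence one of the
  sets (V1), (V2) can be coloured from its lists without using $c$ or $c'$.
  Give the colour $c'$ to the other set. The colour $c$ is not used.
\end{proof}

\begin{proposition}\label{prop:critical}
  If $F$ is minimally unsatisfiable, then $G_F$ is $k$-critical.
\end{proposition}

\begin{proof}
  In a $(k-1)$-colouring of $G_F$ we may assume that each $w_c$ has colour $c$,
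  and the other vertices are then coloured from their lists. Identify the
  colour $(\tau(x),e)$ of $u_x$ with the value $e$ of $x$. A colour of $L(v_C)$
  is absent from the neighbourhood of $v_C$ exactly when the corresponding
  literal of $C$ is true. Thus the colouring of (V1) extends to $v_C$ if and
  only if it satisfies $C$. It follows that $G_F$ is not $(k-1)$-colourable.

  For each clause $C$, choose an assignment satisfying all the other clauses.
  It falsifies $C$, so it gives a $(k-1)$-colouring $\varphi_C$ of $G_F-v_C$ in
  which the vertices of kind (V1) adjacent to $v_C$ have exactly the colours of
  $L(v_C)$, each once. We now colour $G_F$ with one edge removed.
  \begin{itemize}
  \item For the edge $u_xv_C$, extend $\varphi_C$ by giving $v_C$ the colour of
    $u_x$.
  \item For the edge $v_Cw_c$, extend $\varphi_C$ by giving $v_C$ the colour
    $c$.
  \item For the edge $u_xw_c$, start from $\varphi_C$, where $C$ contains $x$.
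    Recolour $u_x$ with $c$, which is not of type $\tau(x)$. For each clause
    $C'$ containing $x$, give $v_{C'}$ the colour of type $\tau(x)$ in its
    list. No other variable of $C'$ has that type, so the colouring is proper.
  \item For the edge $w_cw_{c'}$, use Observation~\ref{obs:spare} and give both
    ends one new colour.
  \end{itemize}
  Since $G_F$ has no isolated vertices, it is $k$-critical.
\end{proof}

\section{The obstructions of $G_F$}
\label{sec:obstructions}

Deleting a colour of type $t$ from $\Gamma$ has the same effect as erasing the
literals of type $t$ from $F$. To make this precise, fix a colour $c$ of type
$t$. For a clause $C$, let $U_c(C)$ be the set of vertices $u_x$ such that $x$
occurs in $C$ and the colour of type $\tau(x)$ in $L(v_C)$ differs from $c$.
For $S\subseteq V(G_F)$, let $F_S$ be the family of clauses $C$ with
$v_C\in S$.

\begin{lemma}\label{lem:erase}
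  Suppose that $w_c$ is the only vertex of kind \textup{(V3)} outside $S$, and
  that $U_c(C)\subseteq S$ for every $C\in F_S$. Then $G_F[S]$ is
  $(k-2)$-colourable if and only if $(F_S)^t$ is satisfiable.
\end{lemma}

\begin{proof}
  The clique on the vertices $w_{c'}$ with $c'\neq c$ uses all $k-2$ colours.
  So we are to colour every other vertex $z\in S$ from $L(z)\setminus\Setx c$.
  The vertices $u_x\in S$ of type $t$ must all take the remaining colour of
  that type, and the colours of the other vertices $u_x\in S$ encode an
  arbitrary assignment.

  Let $C\in F_S$. If $L(v_C)\setminus\Setx c$ has a colour of type $t$, then
  the variable of type $t$ in $C$ is represented in $U_c(C)\subseteq S$, and
  its vertex has that colour. Any other colour of $L(v_C)\setminus\Setx c$ is
  available for $v_C$ exactly when the corresponding literal is true. Hence
  $v_C$ can be coloured if and only if $C$ has a true literal of a type other
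  than $t$.
\end{proof}

\begin{lemma}\label{lem:count}
  If the $m$-typed formula $F$ is minimally unsatisfiable, then
  \[
    \nu(G_F)\leq k-2m+2\sum_{t=1}^m\mu(F^t).
  \]
\end{lemma}

\begin{proof}
  Let $S$ be an obstruction. By Observation~\ref{obs:spare}, it misses at most
  one vertex of the clique (V3). If it misses none, then it equals this clique.
  So assume that it misses exactly one such vertex, say $w_c$.

  Suppose first that $c$ is one of the $k-1-2m$ colours with no type. Then
  $w_c$ is adjacent to all other vertices, so $G_F[S\cup\Setx{w_c}]$ is not
  $(k-1)$-colourable. By Proposition~\ref{prop:critical}, we have
  $S=V(G_F)\setminus\Setx{w_c}$.

  Suppose now that $c$ has type $t$. If $C\in F_S$ and some $u_x\in U_c(C)$ lay
  outside $S$, then any $(k-2)$-colouring of $G_F[S]-v_C$ would extend to
  $v_C$, using the colour of type $\tau(x)$ in $L(v_C)$. This is impossible, so
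  $U_c(C)\subseteq S$ for all $C\in F_S$. Lemma~\ref{lem:erase} thus applies to
  $S$. It also applies to each set obtained from $S$ by deleting a vertex of
  kind (V2), or a vertex of kind (V1) that lies in no $U_c(C)$ with $C\in F_S$.
  By the minimality of $S$, the formula $(F_S)^t$ is minimally unsatisfiable,
  and the vertices of kind (V1) in $S$ are exactly those in the sets $U_c(C)$
  with $C\in F_S$. Hence $S$ is determined by $c$ and a minimally unsatisfiable
  subfamily of $F^t$. Summing over all cases gives the bound.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

By Lemma~\ref{lem:count}, we need a large minimally unsatisfiable formula in
which erasing any one type creates few minimally unsatisfiable subfamilies. Our
formula selects $r$ binary words and forbids each possible outcome by a
separate clause. Products of this kind are familiar from the dense critical
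graphs of Toft~\cite{Tof70}; see also Lee~\cite{Lee09} for dense minimally
unsatisfiable formulas. What keeps the count small is that each word is stored
twice, on disjoint sets of types, so that one copy survives the erasure.

Fix $g\geq1$ and $r\geq2$. For $1\leq j\leq r$, let $x^j=(x^j_1,\ldots,x^j_g)$
and $y^j=(y^j_1,\ldots,y^j_g)$ be tuples of variables, which we call
\emph{bits}. For a word $s\in\Setx{0,1}^g$, we write $[x^j\neq s]$ for the
disjunction of the literals $[x^j_i=1-s_i]$, and similarly for $y^j$. The
formula $B$ consists of the \emph{links}
\[
  [x^j_i=e]\Rightarrow[y^j_i=e]
  \qquad(1\leq j\leq r,\ 1\leq i\leq g,\ e\in\Setx{0,1})
\]
and of one \emph{test}
\[
  \bigvee_{j=1}^r\bigl([x^j\neq s^j]\vee[y^j\neq s^j]\bigr)
\]
for each $r$-tuple $(s^1,\ldots,s^r)$ of words in $\Setx{0,1}^g$. The links
with a given $j$ say that $x^j=y^j$, and this set of links is symmetric in
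$x^j$ and $y^j$.

The formula $B$ is minimally unsatisfiable. Indeed, an assignment satisfying
all the links violates exactly one test, and every test arises in this way.
Moreover, each link is violated by an assignment satisfying all the other
links. Such an assignment has $x^j\neq y^j$ for some $j$, so it satisfies every
test.

We will meet two modifications of $B$. The formula $B_1$ is obtained by erasing
the bits of $x^1$ from all clauses, which turns the links with $j=1$ into the
unit clauses $[y^1_i=e]$. The formula $B_2$ is obtained by erasing these bits
from the tests only, and adding the $2g$ unit clauses $[x^1_i=e]$.

\begin{lemma}\label{lem:base}
  Both $\mu(B_1)$ and $\mu(B_2)$ are at most $g+3^g$.
\end{lemma}

\begin{proof}
  In $B_1$, let $P(i,e)$ consist of the unit clause $[y^1_i=e]$. In $B_2$, let
  it consist of the unit clause $[x^1_i=e]$ and the link
  $[x^1_i=e]\Rightarrow[y^1_i=e]$. In either case, $P(i,e)$ forces $y^1_i=e$,
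  and the families $P(i,e)$ cover all clauses except the tests and the links
  with $j\geq2$.

  Let $M$ be a minimally unsatisfiable subfamily. If $M$ contains two
  complementary unit clauses, then it contains nothing else, and there are $g$
  such families. Assume it does not. Let $Y$ be the set of words
  $s\in\Setx{0,1}^g$ such that $s_i=e$ whenever $P(i,e)\subseteq M$. Then $Y$
  is a non-empty subcube of $\Setx{0,1}^g$.

  For every $s\in Y$, the clauses of $M$ lying in the families $P(i,e)$ can be
  satisfied with $y^1=s$. This is clear for $B_1$. For $B_2$, put $x^1_i=e$ if
  $M$ contains the unit clause $[x^1_i=e]$, and put $x^1_i=s_i$ if it contains
  no unit clause on $x^1_i$.

  It follows that $M$ contains every link with $j\geq2$. Otherwise, we could
  take $y^1\in Y$ and violate only the missing link among those with $j\geq2$,
  and all tests would then be satisfied. It also follows that $M$ contains the
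  test for every $(s^1,\ldots,s^r)$ with $s^1\in Y$, since this is the only
  test violated when $y^1=s^1$ and $x^j=y^j=s^j$ for $j\geq2$.

  These links and tests, together with the families $P(i,e)$ contained in $M$,
  are already unsatisfiable. So they form the whole of $M$. Thus $M$ is
  determined by $Y$, for which there are $3^g$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
  Take $F=B$ with $g=1$, give each of the $2r$ bits its own type, and let
  $k=4r+1$. By Proposition~\ref{prop:critical}, the graph $G_F$ is
  $k$-critical. It has $2r$ vertices of kind (V1), $2r+2^r$ of kind (V2) and
  $4r$ of kind (V3). Up to renaming the variables, each $F^t$ is $B_1$, so
  $\mu(F^t)\leq4$ by Lemma~\ref{lem:base}. Lemma~\ref{lem:count} now gives
  $\nu(G_F)\leq16r+1$.
\end{proof}

For fixed $k$ we cannot use $B$ directly, because the literals of a test would
need $2gr$ different types. We therefore compress each condition $[x^j\neq s]$
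into a single literal, using three types for each tuple of bits.

A \emph{decoder} for a tuple $x=(x_1,\ldots,x_g)$, with distinct types
$(\alpha,\beta,\gamma)$, is defined as follows. The bits $x_i$ have type
$\alpha$. The decoder introduces new variables, called \emph{gates}, and one
clause for each gate, called its \emph{rule}. They are listed below, where
$1\leq i\leq g$, $e\in\Setx{0,1}$, and $s$ is a binary word with
$1\leq|s|<g$.
\begin{center}
  \begin{tabular}{lll}
    gate & type & rule\\\hline
    $p(i,e)$ & $\beta$ & $[x_i=e]\Rightarrow p(i,e)$\\
    $q(i,e)$ & $\gamma$ & $p(i,e)\Rightarrow q(i,e)$\\
    $z(i,e)$ & $\alpha$ & $q(i,e)\Rightarrow z(i,e)$\\
    $a(e)$ & $\beta$ & $z(1,e)\Rightarrow a(e)$\\
    $a(se)$ & $\beta$ if $|se|$ is odd, else $\gamma$ &
      $a(s)\wedge z(|s|+1,e)\Rightarrow a(se)$
  \end{tabular}
\end{center}
The variables in each rule have distinct types. The gates $a(s)$ with $|s|=g$
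are the \emph{outputs}. Given values of the bits, their \emph{canonical
extension} is obtained by going through the gates from the top of the table
(shorter words first), and making a gate true exactly when the premise of its
rule is true. The canonical extension satisfies all rules, and its only true
output is $a(x)$. Conversely, $a(x)$ is true in every assignment satisfying the
rules.

The chains from $x_i$ to $z(i,e)$ are there for the following reason. Each of
them passes through all three types, so erasing any one type disconnects the
outputs from the bits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $g\geq1$. For $1\leq j\leq r$, take a decoder for $x^j$ with types
  $(6j-5,6j-4,6j-3)$ and outputs $a^j(s)$, and a decoder for $y^j$ with types
  $(6j-2,6j-1,6j)$ and outputs $b^j(s)$. Let $F$ consist of the rules of these
  $2r$ decoders, the links of $B$, and the \emph{compressed tests}
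  \[
    \bigvee_{j=1}^r\bigl(\neg a^j(s^j)\vee\neg b^j(s^j)\bigr)
    \qquad(s^1,\ldots,s^r\in\Setx{0,1}^g).
  \]
  This formula is $6r$-typed. Since $k\geq12r+1$, the graph $G_F$ is defined.

  \begin{claim}\label{cl:mu}
    The formula $F$ is minimally unsatisfiable.
  \end{claim}

  An assignment satisfying the rules and the links violates the compressed test
  for $(x^1,\ldots,x^r)$, so $F$ is unsatisfiable. Under the canonical
  extension, each compressed test has the same truth value as the corresponding
  test of $B$. As $B$ is minimally unsatisfiable, deleting a link or a
  compressed test makes $F$ satisfiable.

  Now delete the rule of a gate $h$. Choose the bits so that all links hold and
  $h$ is true in the canonical extension. Compute the gates as before, except
  that $h$ is made false. The one previously true output of the decoder
  containing $h$ depends on every previously true gate of that decoder, so it
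  becomes false. No gate changes from false to true. All outputs of this
  decoder are now false, and hence all compressed tests hold. This proves
  Claim~\ref{cl:mu}.

  \medskip
  We next bound $\mu(F^t)$. By symmetry, assume that $t\in\Setx{1,2,3}$, so
  that $t$ belongs to the decoder for $x^1$. In $F^t$, we keep the name
  \emph{rule} for the clauses coming from the rules of gates whose type is not
  $t$. All other clauses of $F^t$ are called \emph{goals}. Each gate of $F^t$
  occurs positively in its own rule and nowhere else. The canonical extension
  is defined in $F^t$ as before, an empty premise being true.

  For a family $\GG$ of goals, let $R(\GG)$ be the smallest family of rules
  that contains the rule of every gate occurring negatively in
  $\GG\cup R(\GG)$. The \emph{trace} of a goal $C$ is the disjunction of all
  literals on bits that occur in $C$ or in $R(\Setx C)$. Let $T$ be the formula
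  consisting of the traces, one for each goal.

  \begin{claim}\label{cl:trace}
    We have $\mu(F^t)\leq\mu(T)$.
  \end{claim}

  If an assignment satisfies $R(\Setx C)$ and falsifies the trace of $C$, then
  it makes all gates occurring in $C$ true, so it falsifies $C$. Conversely, if
  the trace of $C$ is true, then the canonical extension of the bits satisfies
  $C$. Consequently, for any family $\GG$ of goals, $\GG\cup R(\GG)$ is
  unsatisfiable if the traces of $\GG$ are unsatisfiable; otherwise $\GG$ can
  be satisfied together with all the rules.

  Let $M$ be a minimally unsatisfiable subfamily of $F^t$, and let $\GG$ be its
  family of goals. If a gate occurs negatively in $M$, then its rule belongs to
  $M$, since otherwise we could make the gate false and discard the clauses
  containing it. So $R(\GG)\subseteq M$. By the previous paragraph and the
  minimality of $M$, the traces of $\GG$ form a minimally unsatisfiable family,
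  and $M=\GG\cup R(\GG)$. This proves Claim~\ref{cl:trace}.

  \begin{claim}\label{cl:shape}
    The formula $T$ consists of $B_1$ or $B_2$, together with at most $2^{g+1}$
    empty clauses.
  \end{claim}

  In the decoder for $x^1$, the chain $x^1_i,p(i,e),q(i,e),z(i,e)$ contains a
  variable of type $t$. Hence no gate $a^1(s)$ that remains in $F^t$ depends on
  a bit. The other decoders are intact, so the traces of the compressed tests
  are the tests of $B$ with the bits of $x^1$ erased. The links with $j\geq2$
  are their own traces. The remaining goals are as follows.
  \begin{itemize}
  \item If $t=1$, the links with $j=1$ become the unit clauses on $y^1$. The
    $2g$ goals coming from the gates $z(i,e)$ have empty traces. We obtain
    $B_1$.
  \item If $t=2$, the links with $j=1$ are unchanged, and the goal coming from
    $p(i,e)$ is $[x^1_i=1-e]$. The goals coming from the gates $a^1(s)$ with
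    $|s|$ odd have empty traces. We obtain $B_2$.
  \item If $t=3$, the links with $j=1$ are unchanged, and the goal coming from
    $q(i,e)$ is $\neg p(i,e)$, with trace $[x^1_i=1-e]$. The goals coming from
    the gates $a^1(s)$ with $|s|$ even have empty traces. We obtain $B_2$.
  \end{itemize}
  In each case there are at most $2^{g+1}$ empty traces, which proves
  Claim~\ref{cl:shape}.

  \medskip
  A minimally unsatisfiable family containing an empty clause contains nothing
  else. Claims~\ref{cl:trace} and~\ref{cl:shape} and Lemma~\ref{lem:base}
  therefore give
  \[
    \mu(F^t)\leq 2^{g+1}+g+3^g\leq 3^{g+1}
  \]
  for every type $t$. By Claim~\ref{cl:mu} and Proposition~\ref{prop:critical},
  the graph $G_F$ is $k$-critical. Since $k-12r\leq12$, Lemma~\ref{lem:count}
  yields
  \[
    \nu(G_F)\leq 12+12r\cdot3^{g+1}\leq 4k\cdot3^g.
  \]
  The compressed tests alone contribute $2^{gr}$ vertices, so $n\geq2^{gr}$ and
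  $3^g\leq n^{(\log_2 3)/r}$. Letting $g$ grow gives infinitely many graphs.
  Finally, $k\geq25$ implies $r\geq2$ and $r\geq k/18$, which gives the two
  estimates of the exponent.
\end{proof}

We now explain why these graphs are not counterexamples to
Problem~\ref{prob:gallai}. For fixed $k$, they have $n=\Theta(2^{gr})$
vertices.

\begin{observation}\label{obs:many}
  The graph $G_F$ in the proof of Theorem~\ref{thm:main} has at least
  $2^{2^{gr}}$ distinct $(k-1)$-critical subgraphs.
\end{observation}

\begin{proof}
  In $B_1$, the tests and the links with $j\geq2$ form a minimally
  unsatisfiable family (the case $Y=\Setx{0,1}^g$ in the proof of
  Lemma~\ref{lem:base}). Let $F'\subseteq F$ consist of the compressed tests,
  these links, and the rules that they require in $F^1$. Put $c=(1,0)$ and
  $c'=(1,1)$. Let $H$ be obtained from $G_F$ by deleting $w_c$ and the vertices
  $v_C$ with $C\notin F'$. By Lemma~\ref{lem:erase} and the proof of
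  Claim~\ref{cl:trace}, the graph $H$ is not $(k-2)$-colourable, while $H-v_C$
  is $(k-2)$-colourable for every compressed test $C$.

  Let $A$ be any set of compressed tests. Add $w_c$ to $H$, joined to all
  vertices of kind (V3) except $w_{c'}$. For each $C\in A$, replace the edge
  $v_Cw_{c'}$ by $v_Cw_c$. The result is a subgraph $H_A$ of $G_F$, because no
  output has type $1$. Any $(k-2)$-colouring of $H_A$ would give $w_c$ and
  $w_{c'}$ the same colour, and would thus colour $H$. So $H_A$ has a
  $(k-1)$-critical subgraph.

  For a compressed test $C$, deleting the edge between $v_C$ and
  $\Setx{w_c,w_{c'}}$ makes $H_A$ $(k-2)$-colourable: colour $H-v_C$, and give
  $v_C$ and $w_c$ the colour of $w_{c'}$. Hence the critical subgraph contains
  all these edges, and it determines $A$.
\end{proof}

We have not tried to optimise the constants $25$ and $29$, and
Problem~\ref{prob:vertex} remains open for $4\leq k\leq24$. In its first case,
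it asks for a strengthening of the results of Hare and of Ma and Yang to
induced cycles.

\begin{problem}
  Does every $4$-critical graph on $n$ vertices contain at least $n$ induced
  odd cycles?
\end{problem}

\end{document}
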